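\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\eps=\varepsilon
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bE{{\mathbb E}}
\def\bS{{\mathbb S}}
\def\bX{{\mathbb X}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\sk{{\mathsf k}}
\def\sn{{\mathsf n}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}[1]{[\![#1]\!]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[The optimal range for the incompressible limit]
{The optimal range of $L^p$ type critical spaces for the incompressible limit}
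\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low Mach number limit of the barotropic Navier-Stokes equations in $\R^2$ and $\R^3,$ for ill-prepared data whose divergence-free part is bounded in the critical space $\dot B^{d/p-1}_{p,r}.$ Danchin and He justified this limit for exponents $p\leq4,$ with a restriction on $r.$ We prove global existence uniformly in the Mach number, uniqueness, and strong convergence in $L^2_{loc}$ for all $r\in[1,\infty]$ and all $p<6d/(d-1).$ The uniqueness statement settles a conjecture of these authors in $\R^2$ and $\R^3.$ Large data are allowed as long as the incompressible flow is regular.

The range is optimal, endpoint included. If $p\geq 6d/(d-1),$ strong convergence fails for some arbitrarily small data with constant density and divergence-free velocity, because the sound emitted by the vortices focuses.
\end{abstract}
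\maketitle

A viscous barotropic gas with Mach number $\eps\in(0,1]$ obeys
$$
\left\{\begin{array}{l}
\partial_t\rho^\eps+\Div(\rho^\eps u^\eps)=0,\\[0.5ex]
\partial_t(\rho^\eps u^\eps)+\Div(\rho^\eps u^\eps\otimes u^\eps)-\Div\bS(\rho^\eps,\nabla u^\eps)+\eps^{-2}\nabla P(\rho^\eps)=0,
\end{array}\right.\leqno(NSC_\eps)
$$
where $\bS(\rho,\nabla u):=\mu(\rho)(\nabla u+{}^t\nabla u)+\lambda(\rho)\Div u\,\Id.$ The gas fills $\R^d$ with $d\in\{2,3\},$ and the functions $P,\lambda,\mu$ are smooth. We assume that $\mu_0:=\mu(1)>0$ and, after a choice of units, that $P'(1)=\lambda(1)+2\mu_0=1.$ We write $\rho^\eps=1+\eps a^\eps$ and $m^\eps=\rho^\eps u^\eps.$ The projectors onto divergence-free and potential vector fields are denoted by $\cP$ and $\cQ.$ When $\eps$ tends to $0,$ the velocity should approach a solution of
$$
\partial_tv+\Div(v\otimes v)-\mu_0\Delta v+\nabla\Pi=0,\qquad\Div v=0.\leqno(NS)
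$$

This limit was justified in \cite{KM} for smooth flows and in \cite{LM} for weak solutions. In the whole space the acoustic waves disperse, so that the velocity converges \emph{strongly} in $L^2_{loc}$ even if the data are ill-prepared \cite{DG}. Critical spaces built on $L^2$ were treated by R.~Danchin \cite{D02} for small data, and by M.~Fujii \cite{Fu} for large data.

The limit system is well-posed in much larger critical spaces. To describe them, fix a smooth radial function $\chi$ supported in the unit ball and equal to $1$ on $B(0,1/2).$ For $N\in2^\Z,$ set $\dot\Delta_N:=\chi(D/N)-\chi(2D/N).$ The Besov spaces $\dot B^\sigma_{p,r}$ and $B^\sigma_{p,r}$ are those of \cite{BCD}. Low and high frequencies are defined by $f^\ell:=\chi(\eps D)f$ and $f^h:=f-f^\ell.$ Throughout,
$$\theta:=d/p.$$
The following facts come from Kato's fixed point argument (see \cite{Kato,CMP} and \cite[Chap.~5]{BCD}).

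\begin{thm}\label{th:NS}
Let $d<p<\infty$ and $\Div v_0=0.$ If $v_0$ is small in $\dot B^{\theta-1}_{p,\infty},$ then $(NS)$ has a global mild solution with $\sup_{t>0}t^{(1-\theta)/2}\|v(t)\|_{L^p}\lesssim\|v_0\|_{\dot B^{\theta-1}_{p,\infty}},$ which is unique among those for which this supremum is small. The same holds on $(0,\tau]$ for data in $B^{\theta-1}_{p,\infty},$ with constants depending on $\tau.$ Moreover, any mild solution such that $t^{(1-\theta)/2}\|v(t)\|_{L^p}\leq K$ on $(0,T_*)$ satisfies there
\begin{equation}\label{eq:kato}
\|\nabla^k\partial_t^jv(t)\|_{L^p}\leq C_kK\,t^{(\theta-1)/2-j-k/2}\qquad(k\geq0,\ j=0,1),
\end{equation}
where $C_k$ is a nondecreasing function of $K.$
\end{thm}

R.~Danchin and L.~He \cite{DH} were the first to reach such solutions by the incompressible limit. They take $\cP u_0^\eps$ small in $\dot B^{d/p-1}_{p,r}\cap\dot B^{-1}_{\infty,1}$ with $r\leq p/(p-2),$ where $p<4$ if $d=2$ and $p\leq4$ if $d=3.$ The low frequencies of $(a_0^\eps,\cQ u_0^\eps)$ have to be small in $\dot B^{d/2-1}_{2,1}.$ For \emph{fixed} Mach number, the restriction $p\leq4$ of \cite{CD,CMZ,Ha} has recently been relaxed to $p<2d$ by Z.~Guo, Z.~Song and M.~Yang \cite{GSY} if $d=3,$ and by R.~Chen and Z.~Guo \cite{CG} if $d\leq4.$ This gain concerns the high frequencies. It requires the low frequencies of the whole momentum to be small in a space of regularity below the critical one, so the resulting conditions are not uniform in $\eps.$

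One would like the incompressible limit to hold in all the spaces of Theorem \ref{th:NS}. We show that this is false, and that the limit is strong exactly when
$$p<p_d:=\frac{6d}{d-1},\qquad\hbox{that is,}\quad p<12\ \hbox{ if }d=2,\qquad p<9\ \hbox{ if }d=3.$$
The obstruction is the emission of sound by the Reynolds stress, discovered by M.~J.~Lighthill \cite{Li}. Vortices of frequency $\eps^{-1/2}$ live for a time $\eps,$ which is the period of a sound wave of wavelength $1.$ Such a wave travels a distance $1/\eps$ before viscosity destroys it. Fill a ball of radius $1/\eps$ with these vortices, with critical norm $1.$ Their amplitude is then $\eps^{3d/(2p)-1/2},$ and they emit a wave of amplitude $\eps^{3d/p}.$ Focusing at the center multiplies that amplitude by $\eps^{-(d-1)/2}.$ The product tends to $0$ if and only if $p<p_d.$

The results are stated in Section \ref{s:main}. Section \ref{s:glob} reduces global existence to estimates for one linear acoustic wave. These estimates are proved in Section \ref{s:strong}, and the counterexample is constructed in Section \ref{s:fail}. Some technical lemmas are collected in the appendix.

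\section{Main results}\label{s:main}

Critical spaces increase with $p,$ so we assume that $8\leq p\leq p_d$ unless otherwise specified. As $p>2d,$ the Cauchy problem for $(\rho,u)$ is ill-posed in critical spaces \cite{CMZ2,IO}. We therefore prescribe the initial density and the initial \emph{momentum} $m_0^\eps.$ By a \emph{solution} on $[0,T_*),$ we mean a distributional solution with these data such that, for all $T<T_*,$
\begin{equation}\label{eq:class}
\rho,\rho^{-1}\in L^\infty_T(L^\infty),\qquad u\in L^2_T(L^p\cap L^\infty),\qquad\nabla u\in L^1_T(L^\infty)\cap L^{21/20}_T(L^p).
\end{equation}

\begin{thm}\label{th:main}
Let $d\in\{2,3\},$ $8\leq p<p_d$ and $2\leq q<2d/(d-1).$ There are positive constants $\eta,\delta,C,$ independent of $\eps,$ with the following property. If
\begin{equation}\label{eq:small}
\|(a_0^\eps,\cQ m_0^\eps)^\ell\|_{\dot B^{d/q-1}_{q,\infty}}+\|m_0^\eps\|_{\dot B^{d/p-1}_{p,\infty}}+\|(m_0^\eps)^h\|_{\dot B^{-1}_{\infty,1}}+\eps\|(a_0^\eps)^h\|_{\dot B^{d/p}_{p,1}}\leq\eta,
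\end{equation}
then $(NSC_\eps)$ has a unique global solution. If $v^\eps$ is the solution of $(NS)$ with data $\cP m_0^\eps,$ then for all $x\in\R^d$ and $t\geq2\eps^2,$
\begin{gather}
\|\rho^\eps(t)-1\|_{L^\infty}+\|(a^\eps,u^\eps-v^\eps)\|_{L^2(t,2t;L^\infty(B(x,t/\eps)))}\leq C(\eps^2/t)^\delta,\label{eq:rate1}\\
\|(a^\eps,u^\eps-v^\eps)\|_{L^2(\R_+\times B(x,1))}\leq C\eps^\delta.\label{eq:rate2}
\end{gather}
If in addition $\cP m_0^\eps\rightharpoonup v_0,$ then $(a^\eps,u^\eps)\to(0,v)$ in $L^2_{loc}([0,\infty)\times\R^d),$ where $v$ is the solution of $(NS)$ with data $v_0.$
\end{thm}

The next statement shows that Theorem \ref{th:main} is false for every $p\geq p_d,$ whatever the third Besov index.

\begin{thm}\label{th:fail}
Let $d\in\{2,3\}.$ There are $c,C>0$ such that, for any $A>0,$ one can find divergence-free Schwartz vector fields $m_0^\eps$ with the following properties. For small $\eps,$
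$$\|m_0^\eps\|_{\dot B^{d/p-1}_{p,1}}\leq CA\,\eps^{\frac{d-1}4-\frac{3d}{2p}}\qquad\hbox{for all }p\in[p_d,\infty],$$
and the solution of $(NSC_\eps)$ with data $\rho_0^\eps=1$ and $m_0^\eps$ exists on $[0,3).$ Furthermore,
$$\liminf_{\eps\to0}\|u^\eps\|_{L^1([1,2]\times B(0,1))}\geq cA^2.$$
\end{thm}

These data are as small as we wish if $p=p_d,$ and tend to $0$ in norm if $p>p_d.$ Yet $u^\eps$ does not tend to $0$ in $L^1_{loc}.$

Theorem \ref{th:main} will follow from a statement in which smallness is only required at frequencies $\gtrsim1/\eps.$ It involves the nonhomogeneous spaces
$$E^\sigma:=B^{\sigma+\theta}_{p,\infty}\cap B^\sigma_{\infty,1}\qquad\hbox{and}\qquad\cE:=E^0\times E^{-1}.$$
If $\eps m_0^\eps(\eps\,\cdot)$ is small in $E^{-1},$ then Theorem \ref{th:NS} and scaling provide a solution of $(NS)$ on $(0,\eps^2]$ with data $\cP m_0^\eps.$ We denote by $v^\eps$ its maximal continuation in $L^p.$

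\begin{thm}\label{th:large}
Let $d,p,q$ be as in Theorem \ref{th:main}. There are $\kappa,\delta>0$ and, for each $K\geq1,$ constants $\eta,C>0$ such that the following holds. Let $T_*\in(0,\infty],$ and assume that
\begin{itemize}
\item $\|\eps(a_0^\eps,m_0^\eps)(\eps\,\cdot)\|_{\cE}\leq\eta$ and $\|(a_0^\eps,\cQ m_0^\eps)^\ell\|_{\dot B^{d/q-1}_{q,\infty}}\leq K;$
\item $v^\eps$ exists on $(0,T_*),$ and on this interval the function $\sk(t):=t^{(1-\theta)/2}\|v^\eps(t)\|_{L^p}$ satisfies
\begin{equation}\label{eq:k}
\sk\leq K\qquad\hbox{and}\qquad\int_{\{\sk>\kappa\}}\frac{dt}t\leq K.
\end{equation}
\end{itemize}
Then $(NSC_\eps)$ has a unique solution on $[0,T_*),$ and \eqref{eq:rate1}, \eqref{eq:rate2} hold with all times restricted to $[0,T_*).$
\end{thm}

Let us comment on these statements.
\begin{enumerate}
\item In $\R^2$ and $\R^3,$ the data of \cite[Theorem 1.1]{DH} satisfy \eqref{eq:small} with $q=2$ and $p=8,$ up to the value of $\eta.$ Indeed, take $\eps=1.$ For some $p_1\in(d,2d)$ with $p_1\leq4,$ these data are small in $B^{d/p_1}_{p_1,1}\times(B^{d/p_1-1}_{p_1,\infty}\cap B^{-1}_{\infty,1}).$ By Bony's decomposition, $m_0-u_0=a_0u_0$ is then small in $E^{-1},$ and its low frequencies are small in $L^{p_1/2},$ hence in $L^2.$
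\item By embedding and interpolation, the solutions of \cite{DH} satisfy \eqref{eq:class}. They are therefore unique also when $r>1,$ as conjectured in the first remark after \cite[Theorem 1.1]{DH}.
\item Condition \eqref{eq:small} involves $\dot B^{-1}_{\infty,1}$ only at frequencies $\gtrsim1/\eps.$ Choosing $a_0^\eps=0$ and $m_0^\eps=\chi(2\eps D)v_0,$ we reach every small solution of Theorem \ref{th:NS} with $p<p_d,$ including the self-similar ones.
\item Consider fixed data of any size with $a_0\in\dot B^{d/q-1}_{q,1}\cap\dot B^{d/p}_{p,1},$ $\cQ m_0\in\dot B^{d/q-1}_{q,1}$ and $\cP m_0\in\dot B^{d/p-1}_{p,1}.$ For small $\eps,$ Theorem \ref{th:large} applies with any $T_*$ smaller than the lifespan of $v.$ It applies with $T_*=\infty$ if $v$ is global and $\sk$ tends to $0$ at infinity.
\item Unlike \cite{DH}, we treat neither the torus nor the dimensions $d\geq4,$ and our uniform bounds are not of Besov type. For $p\geq p_d,$ we do not decide whether global existence and \emph{weak} convergence persist.
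\end{enumerate}

Several tools are borrowed from earlier work. Writing the low frequencies in terms of the momentum goes back to \cite{HZ}. It was brought into the critical theory in \cite{GSY}, along with the factorization of the linear flow into a heat flow and a wave flow. Local smoothing estimates were applied to this system in \cite{CG}. (The number $6d/(d-1)$ also occurs there, as a sufficient bound on the exponent of the high frequencies.) The Lagrangian approach in critical spaces is due to \cite{D14}.

\section{Existence on long time intervals for $\eps=1$}\label{s:glob}

We set
\begin{equation}\label{eq:scale}
(a,u,m,v)(t,x):=\eps(a^\eps,u^\eps,m^\eps,v^\eps)(\eps^2t,\eps x).
\end{equation}
This preserves our assumptions and reduces the problem to $\eps=1.$ The unknown $U:=(a,m)$ satisfies
\begin{equation}\label{eq:U}
\partial_tU=\cL U+(0,\Div F(U)),\qquad\cL U:=(-\Div m,\ \cA m-\nabla a),
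\end{equation}
where $\cA m:=\Div\bS(1,\nabla m)$ and, with $\rho=1+a$ and $u=m/\rho,$
\begin{equation}\label{eq:F}
F(U):=-\rho u\otimes u-(P(\rho)-P(1)-a)\Id+\bS(\rho,\nabla u)-\bS(1,\nabla u)-\bS(1,\nabla(au)).
\end{equation}
All our solutions satisfy $|a|\leq1/2.$ We may thus modify the coefficients for $|a|>1/2,$ and regard $F$ as a smooth function of $(U,\nabla U)$ vanishing to second order at $0.$ Note that $F(0,v)=-v\otimes v.$

\subsection{Local solutions}

As $\theta<1,$ we have $E^1\hookrightarrow W^{1,p}\cap W^{1,\infty},$ $\ W^{1,p}\hookrightarrow E^0\hookrightarrow L^p\cap L^\infty$ and $L^p\hookrightarrow E^{-1}.$

\begin{prop}\label{p:loc}
For each $\tau\geq1$ there is $\eta_\tau>0$ such that, if $\|U_0\|_\cE\leq\eta_\tau,$ then $(NSC_1)$ has a unique solution on $[0,\tau].$ It satisfies
$$\sup_{0<t\leq\tau}\bigl(\|a(t)\|_{E^0}+t\|u(t)\|_{W^{1,p}\cap W^{1,\infty}}\bigr)+\|u\|_{L^2_\tau(L^p)}+\|\nabla u\|_{L^1_\tau(L^p)}\leq C_\tau\|U_0\|_\cE.$$
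Let $X$ be the flow of $u$ at time $\tau.$ The map
$$U_0\longmapsto\bigl(a(\tau)\circ X,\ u(\tau)\circ X,\ X-\Id\bigr)\in E^0\times E^1\times E^1$$
is $C^\infty$ and commutes with translations. The differential at $0$ of its first two components is $e^{\tau\cL}.$
\end{prop}

\begin{proof}
\emph{Step 1. Lagrangian formulation.} Let $X(t,\cdot)$ be the flow, and let $w:=u\circ X$ be extended by $0$ for $t<0.$ Set $\cI w(t):=\int_{-\infty}^tw$ and $G:=D\cI w.$ The mass equation is equivalent to $\bar\rho:=\rho\circ X=\rho_0/\det(\Id+G).$ For $t>0,$ the momentum equation is equivalent to
$$\partial_t(\rho_0w)=\Div\Bigl(\bigl[\bS(\bar\rho,Dw(\Id+G)^{-1})-(P(\bar\rho)-P(1))\Id\bigr]\,{\rm cof}(\Id+G)\Bigr).$$
By their equations, $m$ and $\rho_0w$ have limits in $\cD'$ as $t\to0^+.$ These limits coincide. Indeed, for a test function $\varphi,$
$$\Bigl|\int(m-\rho_0w)(t)\,\varphi\,dx\Bigr|=\Bigl|\int\rho_0w\,(\varphi\circ X-\varphi)\,dy\Bigr|\lesssim\|u(t)\|_{L^\infty}\int_0^t\|u\|_{L^\infty}\,dt',$$
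and the mean value of the right-hand side over $(0,t_0)$ is at most $\|u\|^2_{L^2_{t_0}(L^\infty)}.$ The Cauchy problem therefore reads, on the whole time axis,
\begin{multline}\label{eq:lag}
\partial_tw-\cA w-\nabla\Div\cI w=\delta_{t=0}\otimes m_0-1_{t>0}\nabla a_0-\partial_t(a_0w)\\+\Div\bigl(\Sigma_1(a_0,G)Dw+1_{t>0}\Sigma_0(a_0,G)\bigr).
\end{multline}
Here $\Sigma_1$ and $\Sigma_0$ are smooth, and vanish at $0$ to first and second order, respectively.

\emph{Step 2. Existence.} We use the space-time spaces $\bE^\sigma_b$ of the appendix. Let $\bX^\sigma$ be the space of distributions $f$ supported in $\{t\geq0\}$ such that $e^{-\gamma t}f\in\bE_1^\sigma.$ The operator $\cI$ has norm at most $1/\gamma$ on $\bX^\sigma.$ By Lemma \ref{l:E}(v), the left-hand side of \eqref{eq:lag} thus defines an isomorphism from $\bX^1$ to $\bX^{-1}$ if $\gamma$ is large.

In the right-hand side, replace $G$ by $D\cI(\phi w),$ where $\phi\in C_c^\infty(\R)$ equals $1$ on $[0,\tau].$ By Lemma \ref{l:E}, that side is now a smooth function of $(U_0,w)\in\cE\times\bX^1$ with values in $\bX^{-1},$ and its derivative in $w$ vanishes at the origin. The implicit function theorem gives a unique small solution $w,$ which depends smoothly on $U_0.$ Being unique, it commutes with translations.

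To gain time regularity, we use the parameter trick of \cite{An}. The function $w(\varsigma t)$ solves the equation obtained by changing $\partial_t,\delta_{t=0},\cI,\phi$ into $\varsigma^{-1}\partial_t,\varsigma^{-1}\delta_{t=0},\varsigma\cI,\phi(\varsigma\cdot).$ It is small in $\bX^1$ for $1/2\leq\varsigma\leq1.$ The small solution of this new equation is smooth in $(\varsigma,U_0)$ near $(1,0).$ Differentiating at $\varsigma=1$ from the left, we find that $t\partial_tw$ belongs to $\bX^1$ and is smooth in $U_0.$

Since $tw=\cI(w+t\partial_tw),$ Lemma \ref{l:E}(iv) bounds $tw(t)$ and $X(t)-\Id$ in $E^1.$ Lemma \ref{l:E}(i) then bounds $\bar\rho(t)-1$ in $E^0.$ All these quantities are smooth in $U_0.$ By Bernstein's inequality in time, $\bE^1_1$ embeds in $L^2(L^p\cap L^\infty),$ in $L^1(W^{1,\infty})$ and, as $2/21<\theta,$ in $L^{21/20}(W^{1,p}).$ We return to Eulerian coordinates with Lemma \ref{l:comp}. Finally, the linearization of \eqref{eq:lag} says that $(a_0-\Div\cI w,w)=e^{t\cL}U_0.$

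\emph{Step 3. Uniqueness.} Let $w_1$ be the above solution and let $w_2$ come from any solution satisfying \eqref{eq:class}. Then $w:=w_2-w_1$ satisfies $\partial_t(\rho_0w)-\cA w=\Div\Sigma$ for $t<t_0,$ with
$$|\Sigma|\lesssim\bigl(\|a_0\|_{L^\infty}+\|Dw_2\|_{L^1_{t_0}(L^\infty)}\bigr)|Dw|+(t+t|Dw_1|)\,t^{-1}\cI|Dw|.$$
Let $\|\cdot\|$ be the norm of $L^{21/20}(0,t_0;L^p).$ By Hardy's inequality, $\|\Sigma\|\leq c\|Dw\|,$ where $c$ is as small as we wish if $\eta_\tau$ and $t_0$ are small.

Consider the causal operators $\cS:=(1+\partial_t-\cA)^{-1}$ and $\cT:=(1+\partial_t)^{1/2}.$ By the Marcinkiewicz multiplier theorem for mixed norms \cite{Liz}, the operators $\cT^j\nabla^k\cS$ are bounded for $\|\cdot\|$ if $j+k\leq2.$ As $\|a_0\|_{L^\infty}$ is small,
$$e^{-t}w=\sum_{k\geq0}(-\cT^2\cS a_0)^k\cS\Div(e^{-t}\Sigma).$$
Now $\cT$ commutes with $a_0,$ so for $k\geq1,$
$$\nabla(\cT^2\cS a_0)^k\cS\Div=(\nabla\cT\cS)\,a_0\,(\cT^2\cS a_0)^{k-1}(\cT\cS\Div).$$
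Hence $\|Dw\|\lesssim\|\Sigma\|,$ and $w=0$ on $(0,t_0).$ The argument may be restarted from any time $t_1>0$ up to which the solutions agree, because $a(t_1)$ is small and the first velocity has a bounded gradient near $t_1.$
\end{proof}

\subsection{Decay of the high frequencies}

A slow algebraic decay of the low frequencies forces the high frequencies to decay fast.

\begin{prop}\label{p:high}
There is $\eta_1>0$ with the following property. Assume that $\|U_0\|_\cE\leq\eta_1,$ that the solution exists on $[0,T'],$ and that $\|U^\ell(t)\|_{L^p}\leq\min(\eta_1,At^{-1/32})$ on $[1,T'].$ Then the solution extends to $[0,T'+1].$ Moreover, for $t\in[1,T'],$
\begin{gather}
\|a(t)\|_{E^0}+\|u(t)\|_{W^{1,p}}\leq\min(C\eta_1,C_At^{-1/32}),\label{eq:high1}\\
\|U^h(t)\|_{L^\infty}+\bigl\|\bigl(F(U)-F(U^\ell)\bigr)^\ell(t)\bigr\|_{L^{p/2}}\leq C_At^{-4}.\label{eq:high2}
\end{gather}
\end{prop}

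\begin{proof}
Let $\cG:=E^0\times W^{1,p},$ $J:=128,$ and $\varrho_k:=J^{3(k-J)}/4$ for $0\leq k\leq J.$ Let $\cB_k$ be the closed subspace of those elements of $\cG$ with spectrum in $\{|\xi|\leq\varrho_k\}.$ Denote by $\sn(t)$ the norm of $(a,u)(t)$ in $\cG,$ and by $h_k(t)$ its distance to $\cB_k.$

\emph{Step 1. One time step.} We claim that there are $\tau\geq1,$ $C$ and $\sn_0>0$ such that $\sn(t)\leq\sn_0$ implies
\begin{equation}\label{eq:step}
h_k(t+\tau)\leq\tfrac12h_k(t)+C\omega,\qquad\omega:=\sn(t)h_{k-1}(t)+\sn(t)^J,\qquad1\leq k\leq J.
\end{equation}
Let $f:=(a,u)(t).$ The map $(a,u)\mapsto(a,(1+a)u)$ is smooth from $\cG$ to $\cE.$ By Proposition \ref{p:loc}, we thus have
$$(a,u)(t+\tau)\circ X=\Psi(f)\quad\hbox{and}\quad X=\Id+\Xi(f),$$
where $\Psi$ and $\Xi$ are smooth, vanish at $0$ and commute with translations, and $D\Psi(0)=e^{\tau\cL}.$ Pick $f_1\in\cB_{k-1}$ and $f_2\in\cB_k$ with $\|f-f_1\|_\cG\leq2h_{k-1}$ and $\|f-f_2\|_\cG\leq2h_k.$ Let $\psi$ and $\zeta$ be the values at $f_1$ of the Taylor polynomials at $0,$ of degree $J-1,$ of $\Psi$ and $\Xi.$ Then
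$$\Psi(f)=\psi+e^{\tau\cL}(f-f_1)+O(\omega)\ \hbox{ in }\cG,\qquad\Xi(f)=\zeta+O(h_{k-1}+\sn^J)\ \hbox{ in }E^1.$$

The spectra of $\psi$ and $\zeta$ lie in $\{|\xi|\leq J\varrho_{k-1}\}.$ Indeed, $y\mapsto f_1(\cdot+y)$ extends to an entire $\cG$-valued function of exponential type $\varrho_{k-1}.$ A bounded $j$-linear map commuting with translations turns it into a function of type $j\varrho_{k-1},$ and the Paley-Wiener theorem applies.

Set $\cD g:=\sum_{1\leq|\alpha|<J}\zeta^\alpha\partial^\alpha g/\alpha!$ and $\psi_1:=\sum_{0\leq j<J}(-\cD)^j\psi.$ Then $\psi_1\in\cB_k,$ and Taylor's formula gives, in $W^{1,p},$
$$\psi_1\circ X=\psi_1\circ(\Id+\zeta)+O(\omega)=(1+\cD)\psi_1+O(\omega)=\psi+O(\omega).$$
Next, write $e^{\tau\cL}(f-f_1)=\psi_2+g$ with $g:=(1-\chi(D/\varrho_k))e^{\tau\cL}(f-f_2).$ Then $\psi_2\in\cB_k$ has norm $O(h_{k-1}),$ so that $\psi_2\circ X=\psi_2+O(\omega)$ in $W^{1,p}.$ Altogether,
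$$\bigl((a,u)(t+\tau)-\psi_1-\psi_2\bigr)\circ X=g+O(\omega)\quad\hbox{in }\cG.$$
By Lemmas \ref{l:comp} and \ref{l:damp}, we get $h_k(t+\tau)\leq C_0e^{-c\tau}h_k(t)+C_\tau\omega$ if $\sn_0$ is small in terms of $\tau.$ Here $C_0$ and $c$ do not depend on $\tau.$ Taking $\tau$ large gives \eqref{eq:step}.

\emph{Step 2. Iteration.} As $\chi(D)$ is the identity on $\cB_J,$ we have $\sn\lesssim h_J+\|U^\ell\|_{L^p}+\sn^2.$ Decreasing $\sn_0,$ we deduce that $\sn(t)\leq\sn_0$ implies
$$\sn(t)\lesssim h_J(t)+\|U^\ell(t)\|_{L^p},\qquad h_J(t+\tau)\leq\tfrac34h_J(t)+\|U^\ell(t)\|_{L^p},\qquad\sn(t+\tau)\lesssim\sn(t).$$
On $[1,1+\tau],$ Proposition \ref{p:loc} gives $\sn\lesssim\eta_1.$ For small $\eta_1,$ an induction on the number of time steps yields \eqref{eq:high1}, and the solution extends to $[0,T'+\tau].$ In particular, $h_1(t)\leq C_At^{-1/32}.$ By \eqref{eq:step} and induction on $k,$ we get $h_k(t)\leq C_At^{-k/32}.$ Hence $h_J(t)\leq C_At^{-4}.$

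\emph{Step 3. Proof of \eqref{eq:high2}.} Write $(a,u)=(a',u')+O(h_J)$ in $\cG,$ with $(a',u')\in\cB_J.$ The function $U':=(a',(1+a')u')$ is fixed by $\chi(D),$ and $U=U'+O(h_J)$ in $L^p\cap L^\infty.$ Therefore $U^h=O(h_J)$ in $L^p\cap L^\infty,$ and $U^\ell=U'+O(h_J)$ in $W^{1,p}.$ It follows that the velocity $m^\ell/(1+a^\ell)$ equals $u+O(h_J)$ in $W^{1,p}.$ We conclude by \eqref{eq:F} and H\"older's inequality, the outer derivative in the last term being absorbed by $\chi(D).$
\end{proof}

\subsection{Linear estimates for the low frequencies}

Sound travels a distance $T$ in time $T,$ so at time $T$ we use norms localized on balls of radius $T.$ Set
$$s:=3\ \hbox{ if }d=2,\qquad s:=2\ \hbox{ if }d=3,\qquad\beta:=2\theta-\frac{d-1}4\in\Bigl[\frac1{12},\frac14\Bigr].$$
For $T\geq1$ and a time interval $I,$ define
\begin{align*}
\|f\|_{Y^b_T}&:=T^{-d/s}\Bigl\|x\mapsto\|f\|_{L^b(I;L^s(B(x,T)))}\Bigr\|_{L^{p/2}},\\
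\|f\|_{Z^b_T}&:=\sup_x\|f\|_{L^b(I;L^\infty(B(x,T)))}.
\end{align*}
For functions of $x$ alone, $Y_T$ is defined likewise. Unless otherwise specified, $T\in\{1,2,4,\dots\}$ and $I=I_T,$ where $I_1:=[0,2]$ and $I_T:=[T,2T]$ for $T\geq2.$ These intervals are always intersected with the time interval under consideration. On $I_T,$ we set
$$|f|_n:=\sum_{k\leq n}T^{k/2}|\nabla^kf|.$$
A bound by $T^{\alpha+}$ means a bound by $C_\iota T^{\alpha+\iota}$ for all $\iota>0.$

These norms are translation invariant. Hence convolution with $L^1$ kernels acts on them, and Bernstein's inequalities for derivatives hold. Moreover, for any fixed $C\geq1,$
\begin{equation}\label{eq:Y1}
\|f\|_{Y_T^b}\approx T^{2\theta-d/s}\Bigl\|\bigl(\|f\|_{L^b(I;L^s(B(x,CT)))}\bigr)_{x\in T\Z^d}\Bigr\|_{\ell^{p/2}}.
\end{equation}
The inequalities of H\"older, Young and Minkowski give, for $s\leq c\leq p/2,$ $b\leq p/2$ and $S\leq T,$
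\begin{gather}
\|f\|_{Y_T}\lesssim T^{2\theta-d/c}\|f\|_{L^c},\qquad\|f\|_{Y^b_T}\lesssim\|f\|_{L^b(I;L^{p/2})},\label{eq:Y2}\\
\|f\|_{Y_T}\lesssim\|f\|_{Y_S},\qquad\|f\|_{Y^s_T}\lesssim\|f\|_{Y^s_S}\quad\hbox{(on the same interval $I$).}\label{eq:Y3}
\end{gather}

\begin{lem}\label{l:wave}
Let $f$ have its spectrum in a fixed annulus. Set $\varphi:=e^{\pm it|D|}f$ and $\gamma_0:=(d-1)(1/2-1/s).$ Then for $R\geq1,$
\begin{gather*}
\|\varphi\|_{L^s(0,R;L^s)}\lesssim R^{1/s+}\|f\|_{L^s},\qquad\|\varphi\|_{L^2(0,R;L^\infty)}\lesssim R^{d/2-d/s+}\|f\|_{L^s},\\
\|\varphi\|_{L^\infty(0,R;L^s)}\lesssim R^{\gamma_0}\|f\|_{L^s}.
\end{gather*}
\end{lem}

\begin{proof}
If $d=3,$ use the conservation of the $L^2$ norm and the Strichartz estimate $\|\varphi\|_{L^b(\R;L^\infty)}\lesssim\|f\|_{L^2},$ valid for $b>2$ (see \cite[Chap.~8]{BCD}).

Let $d=2.$ After rescaling, the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ} states that $\|\varphi\|_{L^4(R,2R;L^4)}\lesssim R^{1/4+}\|f\|_{L^4}.$ Interpolation with $L^2$ and a dyadic summation give the first inequality. By stationary phase, the frequency localized kernel is $O(\la t\ra^{-1/2}\la|x|-t\ra^{-10}).$ Its $L^1$ norm is thus $O(\la t\ra^{1/2}),$ and interpolation with $L^2$ gives the third inequality.

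Let $\cM f(t)$ be the supremum over $x$ of the mean value of $|f|$ on $\{y:||y-x|-t|\leq1\}.$ After rescaling, Wolff's circular maximal theorem \cite{Wo} states that $\|\cM f\|_{L^3(R,2R)}\lesssim R^{-1/3+}\|f\|_{L^3}.$ For $t\geq2,$ the kernel bound gives
$$\|\varphi(t)\|_{L^\infty}\lesssim t^{1/2}\sum_{|k|\leq t/2}\la k\ra^{-10}\cM f(t+k)+t^{-5}\|f\|_{L^3}.$$
The second inequality follows by H\"older's inequality in time.
\end{proof}

For $z=(a,m),$ we call $z^{ac}:=(a,\cQ m)$ the acoustic part of $z.$

\begin{lem}\label{l:block}
Let $g$ have its spectrum in $\{N/4\leq|\xi|\leq\min(N,1)\},$ and let $z(t):=\int_0^te^{(t-t')\cL}g(t')\,dt'.$ Set $\Lambda:=N\sqrt T$ and $\tilde\Lambda:=\max(\Lambda,T^{-1/2}).$ With all norms taken on $[0,2T],$ and for $b\in\{2,s\},$
\begin{gather}
\|z\|_{Y^b_T}\lesssim T^{1/b+}\la\Lambda\ra^{-2/b}\|g\|_{Y^1_T},\qquad\|z\|_{Y^2_T}\lesssim T^{1+}\la\Lambda\ra^{-2}\|g\|_{Y^2_T},\label{eq:b1}\\
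\|z^{ac}\|_{Z^2_T}+T^{1/16}\|z\|_{L^\infty(L^p)}\lesssim T^{1/2-\beta+}\,\tilde\Lambda^{(d-1)/2}\la\Lambda\ra\,\|g\|_{Y^1_T}.\label{eq:b2}
\end{gather}
If $g=0$ for $t>T/2$ and $z$ is measured on $[T,2T],$ one gains a factor $e^{-c\Lambda^2}.$ The bounds involving $\|g\|_{Y^1_T},$ with this gain, also hold for $z=e^{t\cL}f,$ with $\|f\|_{Y_T}$ in place of $\|g\|_{Y^1_T}.$
\end{lem}

\begin{proof}
On the divergence-free part, $e^{t\cL}$ is the heat flow. On the acoustic part, the eigenvalues of $\cL$ are $-|\xi|^2/2\pm i|\xi|\sqrt{1-|\xi|^2/4}.$ After multiplication by a smooth cut-off equal to $1$ on the spectrum of $g,$ the acoustic part of the symbol of $e^{t\cL}$ is therefore $\sum_\pm e^{\pm it|\xi|}b_\pm(t,\xi),$ with $|\partial_\xi^\alpha b_\pm|\lesssim N^{-|\alpha|}e^{-cN^2t}.$ The heat symbol obeys the same bounds as $b_\pm.$

Assume that $N\geq1/T.$ To estimate $z$ on $B(x,T),$ split $g$ into $g_x:=1_{B(x,9T)}g$ and $g-g_x.$ Let $z_x$ be the contribution of $g_x,$ and let $T_N:=T\la\Lambda\ra^{-2}\approx\min(T,N^{-2}).$ Rescaling Lemma \ref{l:wave} and using Minkowski's and Bernstein's inequalities, we get
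\begin{align*}
\|z_x\|_{L^b(L^s)}&\lesssim T^{0+}T_N^{1/b}\|g_x\|_{L^1(L^s)},\\
\|z_x^{ac}\|_{L^2(L^\infty)}&\lesssim N^{(d-1)/2}T^{d/2-d/s+}\|g_x\|_{L^1(L^s)},\\
\|z_x\|_{L^\infty(L^p)}&\lesssim N^{d/s-\theta}(NT)^{\gamma_0}\|g_x\|_{L^1(L^s)}.
\end{align*}
If the source and the observation are separated by a time $t_0,$ there is an additional factor $e^{-cN^2t_0}.$ Cutting $[0,2T]$ into intervals of length $T_N$ and using Young's inequality for series, we deduce that $\|z_x\|_{L^2(L^s)}\lesssim T^{0+}T_N\|g_x\|_{L^2(L^s)}.$

Summing over the balls by \eqref{eq:Y1}, we obtain \eqref{eq:b1}. For the norms in $Z^2_T$ and $L^\infty(L^p),$ we obtain respectively the factors
$$\Lambda^{(d-1)/2}T^{1/2-\beta+}\qquad\hbox{and}\qquad\Lambda^{d/s-\theta+\gamma_0}\,T^{d/(2s)-3\theta/2+\gamma_0/2}.$$
As $\theta\leq d/8,$ the exponent of $\Lambda$ in the second factor lies between $(d-1)/2$ and $(d+1)/2,$ and that of $T$ is at most $1/2-\beta-1/16.$ This is \eqref{eq:b2}.

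Let $k_T(y):=T^{-d}\la y/T\ra^{-d-1}.$ For $|y|\geq8T$ and $t\leq2T,$ integration by parts bounds the kernel by $Ce^{-cN^2t}k_T(y).$ The contribution of $g-g_x$ is thus pointwise bounded by $C\int_0^te^{-cN^2(t-t')}k_T*|g(t')|\,dt'.$ This function satisfies \eqref{eq:b1} by Young's inequality. Its norms in $L^\infty(L^\infty)$ and $L^\infty(L^p)$ are bounded by $CT^{-2\theta}\|g\|_{Y^1_T}$ and $CT^{-\theta}\|g\|_{Y^1_T},$ so it satisfies \eqref{eq:b2} too. Finally, if $N<1/T,$ the whole kernel is bounded by $Ck_{1/N}\lesssim k_{1/N}*k_T,$ and the same argument applies.
\end{proof}

To sum the blocks, we set, for $n\geq4,$
$$\br z_{n,T}:=T^{-\beta}\bigl\||z|_n\bigr\|_{Y^2_T}+\bigl\||z^{ac}|_{n-4}\bigr\|_{Z^2_T}+T^{1/16}\bigl\||z|_{n-4}\bigr\|_{L^\infty(I_T;L^p)}.$$

\begin{prop}\label{p:lin}
Let $0<\sigma<1/2$ and $n\geq4.$ Let $\partial_tz=\cL z+g_1+g_2$ and $z(0)=0,$ where $g_1$ and $g_2$ have their spectra in the unit ball. Assume that for all dyadic $N$ and $S\geq1,$
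\begin{equation}\label{eq:source}
\|\dot\Delta_Ng_1\|_{Y^1_S}+\frac{S^{1/2}}{\la N\sqrt S\ra}\|\dot\Delta_Ng_2\|_{Y^2_S}\lesssim N^{1-2\sigma}\la N\sqrt S\ra^{2\sigma-n}.
\end{equation}
Then $\br z_{n,T}\lesssim T^{\sigma-\beta+}.$ Condition \eqref{eq:source} holds in particular if $g_i=(0,\Div G_i)$ with
\begin{equation}\label{eq:source2}
\bigl\||G_1|_n\bigr\|_{Y^1_S}+S^{1/2}\bigl\||G_2|_{n-1}\bigr\|_{Y^2_S}\lesssim S^\sigma.
\end{equation}
\end{prop}

\begin{proof}
Let $z_{N,S}$ be the solution generated by $g:=1_{I_S}\dot\Delta_N(g_1+g_2).$ By \eqref{eq:source} and the Cauchy-Schwarz inequality, $\|g\|_{Y^1_S}\lesssim N^{1-2\sigma}\la N\sqrt S\ra^{2\sigma+1-n}.$ If $T/4\leq S\leq T,$ then Lemma \ref{l:block} gives
\begin{equation}\label{eq:zNS}
\br{z_{N,S}}_{n,T}\lesssim T^{\sigma-\beta+}(\Lambda/\la\Lambda\ra)^{1-2\sigma}.
\end{equation}
Here the second inequality of \eqref{eq:b1} is used for the contribution of $g_2$ to the $Y^2_T$ norm.

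Let $S\leq T/8.$ For $t\geq4S,$ the function $z_{N,S}$ coincides with the solution generated by $g':=(2S)^{-1}1_{[2S,4S]}z_{N,S}.$ By H\"older's inequality, \eqref{eq:Y3}, and \eqref{eq:b1} at scale $2S$ with $b=s,$
$$\|g'\|_{Y^1_T}\lesssim S^{-1/s}\|z_{N,S}\|_{Y^s_{2S}}\lesssim S^{0+}N^{1-2\sigma},$$
the norms being taken on $[2S,4S].$ As $g'$ vanishes for $t>T/2,$ Lemma \ref{l:block} gives \eqref{eq:zNS} again. Summing over $S\leq T$ and $N\leq2$ only costs powers of $\log(2T).$ The last assertion follows from Bernstein's inequality.
\end{proof}

\subsection{The nonlinear estimates}

Let $v$ be the solution of $(NS)$ with data $\cP m_0,$ defined on $(0,T_*).$ Its pressure is $\Pi=(-\Delta)^{-1}\Div\Div(v\otimes v).$ Let $V:=(0,v^\ell),$ and let $W$ be the acoustic wave defined by
\begin{equation}\label{eq:W}
\partial_tW=\cL W+(0,\nabla\Pi^\ell),\qquad W(0)=(a_0,\cQ m_0)^\ell.
\end{equation}
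The remainder $z:=U^\ell-V-W$ satisfies
\begin{equation}\label{eq:z}
\partial_tz=\cL z+\bigl(0,\Div(F(U)+v\otimes v)^\ell\bigr),\qquad z(0)=0.
\end{equation}
Its divergence-free part is $\cH(F(U)+v\otimes v),$ where
$$\cH G(t):=\int_0^te^{\mu_0(t-t')\Delta}\cP\Div G^\ell(t')\,dt'.$$

In the next statement, the part $W''$ of the wave is only needed for the counterexample. It will be zero in the proof of Theorem \ref{th:large}.

\begin{prop}\label{p:stab}
Let $8\leq p\leq p_d.$ There is $\kappa>0$ and, for all $0<\delta\leq1/200$ and $K\geq1,$ there are $\eta,C>0$ such that the following holds. Assume that $\|U_0\|_\cE\leq\eta,$ and that $W=W'+W'',$ where both terms have their spectra in the unit ball. Assume also that, for all dyadic $T\geq2$:
\begin{itemize}
\item[(H1)] $\sk(t):=t^{(1-\theta)/2}(\|v(t)\|_{L^p}+\|W''(t)\|_{L^p})$ satisfies \eqref{eq:k} on $(0,T_*);$
\item[(H2)] $T^{-\beta-\delta}\bigl\||(W',W'')|_5\bigr\|_{Y^2_T}+T^{3\delta}\bigl\||W'|_5\bigr\|_{Z^2_T}+T^{1/32}\bigl\||W'|_6\bigr\|_{L^\infty(I_T;L^p)}\leq K;$
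\item[(H3)] $\bigl\|\sup_{t\in I_T}|W''|_6\bigr\|_{L^p}\leq KT^{(\theta-1)/2};$
\item[(H4)] $\zeta_0:=\cH\bigl(1_{t\geq2}(F(V+W'')-F(V))\bigr)$ satisfies $\|\zeta_0\|_{Z^2_T}\leq KT^{-2\delta}.$
\end{itemize}
Then $(NSC_1)$ has a unique solution on $[0,T_*),$ and for $t\geq1$ and $T\geq2,$
\begin{equation}\label{eq:stab}
\|(a,u)(t)\|_{L^p\cap L^\infty}\leq Ct^{-1/32},\qquad\|(a,u-v)-W\|_{Z^2_T}\leq CT^{-\delta}.
\end{equation}
\end{prop}

\begin{proof}
We shall choose first a large dyadic $T_1,$ and then $\eta.$ Implicit constants may depend on $K$ and $\delta,$ but not on $T_1.$ Set
$$\cN_T:=T^{\delta-\beta}\bigl\||z|_5\bigr\|_{Y^2_T}+T^\delta\|z\|_{Z^2_T}+T^{1/32}\|z\|_{L^\infty(I_T;L^p)}.$$

\subsubsection*{Step 1: the bootstrap assumption}
If $\eta$ is small in terms of $T_1,$ then Proposition \ref{p:loc} and Theorem \ref{th:NS} apply on $[0,2T_1].$ They give
\begin{equation}\label{eq:early}
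\bigl\|(F(U)+v\otimes v)^\ell\bigr\|_{L^1(0,2T_1;L^{p/2})}\leq C_{T_1}\eta^2.
\end{equation}
By \eqref{eq:z} and \eqref{eq:Y2}, we may thus ensure that $\cN_T\leq1/2$ for $T\leq T_1.$

Assume now that the solution exists on $[0,T']\subset[0,T_*),$ and that $\cN_T\leq1$ there for all $T.$ Then (H1) and (H2) give $\|U^\ell(t)\|_{L^p}\lesssim t^{-1/32}.$ This norm is less than $\eta_1$ for $t\geq T_1$ if $T_1$ is large, and for $t\leq T_1$ if $\eta$ is small. So Proposition \ref{p:high} applies, and the solution extends to $[0,T'+1].$ We are going to prove that, on $[0,T'],$
\begin{equation}\label{eq:goal}
\cN_T\lesssim T^{-\delta/5}.
\end{equation}

\subsubsection*{Step 2: the source term}
Let $\bar U:=V+W''$ and $\omega_T:=\sup_{t\in I_T}|\bar U|_5.$ The time derivative bound in \eqref{eq:kato} shows that $V$ also satisfies an estimate like (H3). By Sobolev embedding,
\begin{equation}\label{eq:omega}
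\|\omega_T\|_{L^c}\lesssim T^{-1/2+d/(2c)}\qquad\hbox{for }p\leq c\leq\infty.
\end{equation}
Similarly, $|W'|_5$ and $z$ are bounded. As all these functions have their spectra in the unit ball, their gradients obey the same bounds as they do. We therefore omit the dependence of $F$ on the gradient from the notation.

Let $F_2:=F''(0).$ For $t\geq2,$ Taylor's formula gives
\begin{equation}\label{eq:dec}
F(U)+v\otimes v=R_0+R_1+F_2(\bar U,W')+F_2(\bar U,z)+\bigl(F(\bar U)-F(V)\bigr),
\end{equation}
and $F(\bar U)-F(V)=F_2(V+\frac12W'',W'')+R_2.$ The remainders are as follows:
\begin{itemize}
\item $R_0:=F(U)-F(U^\ell)+v\otimes v-v^\ell\otimes v^\ell;$
\item $R_1$ is a sum of products of type $W'W',$ $W'z,$ $\bar U\bar UW'$ and $\bar U\bar Uz,$ with coefficients smooth in $(\bar U,W'),$ and of a product $zz$ with coefficients smooth in $(\bar U,W',z);$
\item $R_2$ is a sum of products of $W''$ with two factors among $V$ and $W'',$ with coefficients smooth in $(V,W'').$
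\end{itemize}
For $t<2,$ we put the whole source in $R_0$ and set the other terms to zero.

By \eqref{eq:high2} and \eqref{eq:kato}, we have $\|R_0^\ell(t)\|_{L^{p/2}}\lesssim t^{-4}$ for $t\geq2.$ For $t<2,$ we use \eqref{eq:early}. For the product $zz,$ we apply Moser's inequality on each ball $B(x,T)$ in the variable $x/\sqrt T.$ It gives the bound $C\|z\|_{Z^2_T}\||z|_5\|_{Y^2_T}.$ For the other products we use Leibniz' rule. We put one factor $W'$ or $\omega_T^2$ in $Z^2_T$ and the last factor in $Y^2_T,$ noting that $V$ and $W''$ separately obey \eqref{eq:omega}. As $\|\omega_T^2\|_{Z^2_T}\lesssim T^{-1/2},$ we obtain
\begin{equation}\label{eq:R}
\bigl\||(R_0^\ell,R_1,R_2)|_5\bigr\|_{Y^1_T}\lesssim T^{\beta-2\delta},\qquad\bigl\|\bigl(R_0^\ell,R_1,F_2(\bar U,W')\bigr)\bigr\|_{Z^1_T}\lesssim T^{-2\delta}.
\end{equation}

The terms $F_2(\bar U,y),$ with $y\in\{W',W'',z\},$ require more care, since $\|\bar U\|_{Z^2_T}$ does not decay. The gain comes from the fact that $\bar U$ can be of size $T^{-1/2}$ only on a small part of a ball of radius $T.$ On such a ball, the Gagliardo-Nirenberg inequality gives
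$$\bigl\|\omega_T|y|_4\bigr\|_{L^s}\lesssim\|\omega_T\|_{L^{5s}}\|y\|_{L^\infty}^{1/5}\bigl\||y|_5\bigr\|_{L^s}^{4/5}.$$
As $5s\geq p,$ Inequalities \eqref{eq:Y2} and \eqref{eq:omega} yield
$$\|\omega_T^5\|_{Y_T}\lesssim T^{2\theta-d/s}\|\omega_T\|_{L^{5s}}^5\lesssim T^{\beta-\frac52+\frac{d-1}4-\frac d{2s}}\leq T^{\beta-\frac52-\frac1{12}}.$$
Since $\|y\|_{Z^2_T}\lesssim1$ and $3\delta<1/60,$ H\"older's inequality now gives
\begin{equation}\label{eq:F2}
\begin{aligned}
T^{1/2}\bigl\||F_2(\bar U,y)|_4\bigr\|_{Y^2_T}&\lesssim T^{1/2}\|\omega_T^5\|_{Y_T}^{1/5}\|y\|_{Z^2_T}^{1/5}\bigl\||y|_5\bigr\|_{Y^2_T}^{4/5}\\&\lesssim T^{\beta+\delta-1/60}\leq T^{\beta-2\delta}.
\end{aligned}
\end{equation}
The same holds with $V+\frac12W''$ in place of $\bar U.$ Thus \eqref{eq:source2} is satisfied with $n=5$ and $\sigma=\beta-2\delta,$ and
\begin{equation}\label{eq:zac}
\br z_{5,T}\lesssim T^{-2\delta+}.
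\end{equation}

\subsubsection*{Step 3: the incompressible part of the remainder}
Only the $Z^2_T$ norm of the divergence-free part of $z$ is missing from \eqref{eq:zac}. By \eqref{eq:dec}, this part equals $\zeta_0+\zeta_1+\zeta_2,$ where
$$\zeta_1:=\cH G,\qquad G:=R_0+R_1+F_2(\bar U,W'),\qquad\zeta_2:=\cH F_2(\bar U,z).$$
The kernel of $e^{\mu_0t\Delta}\cP\Div,$ smoothly localized to bounded frequencies, is bounded by $C\cK(t,x)$ with $\cK(t,x):=(1+\sqrt t+|x|)^{-d-1}.$ We have
\begin{equation}\label{eq:K}
\|\cK(t)\|_{L^{p'}}\lesssim t^{-(1+\theta)/2},\qquad\int_{\R^d}\|\cK(\cdot,x)\|_{L^2(0,2T)}\,dx\lesssim\log(2T).
\end{equation}

We estimate the contribution of $1_{I_S}G$ to $\|\zeta_1\|_{Z^2_T}.$ If $S\geq T/2,$ it is $O(T^{-2\delta+})$ by \eqref{eq:R} and \eqref{eq:K}. If $S\leq T/4,$ it is bounded by a constant times the largest mean value of $f:=\int_{I_S}|G^\ell|\,dt$ on a ball of radius $\sqrt T.$ Let $S_0:=T^{2/3}.$
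\begin{itemize}
\item If $S\geq S_0,$ then $f\lesssim S^{-2\delta}\leq T^{-4\delta/3}.$
\item If $S\leq S_0,$ then $\|f\|_{Y_{S_0}}\lesssim\|G^\ell\|_{Y^1_S}\lesssim S_0^\beta$ by \eqref{eq:Y3}, \eqref{eq:R} and \eqref{eq:F2}. By \eqref{eq:Y1}, the mean values are bounded by $CT^{-d/(2s)}S_0^{d/s-2\theta+\beta}=CT^{(d/s-d+1)/6}\leq CT^{-1/18}.$
\end{itemize}
Hence $\|\zeta_1\|_{Z^2_T}\lesssim T^{-4\delta/3+}.$ Together with (H4) and \eqref{eq:zac}, this shows that $z':=z-(0,\zeta_2)$ satisfies $\|z'\|_{Z^2_T}\lesssim T^{-4\delta/3+}.$

We turn to $\zeta_2.$ Let $t\in I_T.$ By \eqref{eq:omega} and \eqref{eq:K}, the contribution of $1_{I_S}F_2(\bar U,z')$ to $\|\zeta_2(t)\|_{L^\infty}$ is bounded, up to a constant, by
$$T^{-(1+\theta)/2}S^{\theta/2}\|z'\|_{Z^2_S}\ \hbox{ if }S\leq T/4,\qquad T^{-1/2}\log(2T)\|z'\|_{Z^2_S}\ \hbox{ if }S\geq T/2.$$
Let $\delta':=6\delta/5$ and $\Theta(t):=t^{1/2+\delta'}\|\zeta_2(t)\|_{L^\infty}.$ We get
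$$\Theta(t)\leq C+C_0\int_2^t\Bigl(1-\frac{t'}t\Bigr)^{-\frac{1+\theta}2}\Bigl(\frac{t'}t\Bigr)^{\frac\theta2-\delta'}\sk(t')\Theta(t')\,\frac{dt'}{t'},$$
where $C_0$ is independent of $K$ and $\delta.$ The kernel is bounded in $(L^1\cap L^{4/3})(dt'/t'),$ uniformly in $t$ and $\delta.$ We can thus fix $\kappa$ so that the set $\{\sk\leq\kappa\}$ contributes at most $\frac12\sup_{[2,t]}\Theta.$ By H\"older's inequality,
$$\sup_{[2,t]}\Theta^4\lesssim1+\int_2^t1_{\{\sk>\kappa\}}\Theta^4\,\frac{dt'}{t'}\cdotp$$
Gronwall's lemma and (H1) give $\Theta\lesssim1.$ So $\|z\|_{Z^2_T}\lesssim T^{-6\delta/5},$ which, with \eqref{eq:zac}, proves \eqref{eq:goal}.

\subsubsection*{Step 4: conclusion}
If $T_1$ is large, \eqref{eq:goal} gives $\cN_T\leq1/2$ for $T\geq T_1,$ hence for all $T.$ Since $z$ is continuous with values in $L^{p/2}$ and has bounded spectrum, the bootstrap assumption propagates to the whole of $[0,T_*).$ Uniqueness follows from Proposition \ref{p:loc} and \eqref{eq:high1}, and the latter also gives the first part of \eqref{eq:stab}. For the second part, write
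$$(a,u-v)-W=z+U^h-(0,v^h+am/\rho).$$
We conclude by \eqref{eq:kato}, \eqref{eq:high1}, \eqref{eq:high2} and the bound $\|m\|_{Z^2_T}\lesssim1.$
\end{proof}

\section{The incompressible limit: strong convergence for $p<p_d$}\label{s:strong}

We have to estimate the wave $W.$ Write $W=W_0+W[\Pi],$ where $W_0:=e^{t\cL}(a_0,\cQ m_0)^\ell$ and $W[\Pi]$ solves \eqref{eq:W} with zero data. The threshold $p_d$ comes from the next lemma. It expresses that the pressure only radiates at frequency $N$ during the time $t\lesssim1/N,$ because afterwards it varies too slowly.

\begin{lem}\label{l:light}
Let $8\leq p\leq p_d,$ and let $\Pi$ be any function such that
\begin{equation}\label{eq:Pi}
\|\nabla^k\partial_t^j\Pi(t)\|_{L^{p/2}}\leq C_kA_0\,t^{\theta-1-j-k/2}\qquad(k\geq0,\ j=0,1).
\end{equation}
Then $\br{W[\Pi]}_{n,T}\lesssim A_0T^{\frac{d-1}4-\frac{3d}{2p}+}$ for all $n\geq4$ and $T\geq2.$
\end{lem}

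\begin{proof}
We may take $A_0=1.$ Let $\pi(t):=(1-\chi(tD))\Pi^\ell(t),$ which vanishes for $t\leq1/2.$ The function $W[\Pi]-(\pi,0)$ solves the linear system with zero data and source
$$g=\bigl(-\partial_t\pi,\ \nabla\chi(tD)\Pi^\ell\bigr).$$
The first component of $\dot\Delta_Ng$ vanishes unless $Nt\gtrsim1,$ and the second one unless $Nt\lesssim1.$ Therefore
$$\|\dot\Delta_Ng(t)\|_{L^{p/2}}\lesssim\min(N,1/t)\,t^{\theta-1}\la N\sqrt t\ra^{-n}.$$
By \eqref{eq:Y2}, we get $\|\dot\Delta_Ng\|_{Y^1_S}\lesssim N^{1-\theta}\la N\sqrt S\ra^{-n}.$ Proposition \ref{p:lin} applies with $\sigma=\theta/2,$ and $\theta/2-\beta=\frac{d-1}4-\frac{3d}{2p}.$ Finally, \eqref{eq:Pi}, \eqref{eq:Y2} and Sobolev embedding give
$$\br{(\pi,0)}_{n,T}\lesssim T^{\theta-1/2-\beta}+T^{-1/2}+T^{\theta/2-15/16}\lesssim T^{\theta/2-\beta},$$
which completes the proof.
\end{proof}

\begin{lem}\label{l:W0}
Let $s\leq q<2d/(d-1)$ and $\gamma_q:=\frac d{2q}-\frac{d-1}4\in(0,\frac14].$ If $\|W_0(0)\|_{\dot B^{d/q-1}_{q,\infty}}\leq1,$ then for all $n$ and $T\geq2,$
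$$\bigl\||W_0|_n\bigr\|_{Y^2_T}\lesssim T^{\beta+},\qquad\bigl\||W_0|_n\bigr\|_{Z^2_T}+T^{1/16}\bigl\||W_0|_n\bigr\|_{L^\infty(I_T;L^p)}\lesssim T^{-\gamma_q+}.$$
\end{lem}

\begin{proof}
By \eqref{eq:Y2}, we have $\|\dot\Delta_NW_0(0)\|_{Y_T}\lesssim T^{\beta-1/2-\gamma_q}\Lambda^{1-d/q}.$ By Lemma \ref{l:block}, a block with $N\geq1/T$ contributes to the two left-hand sides at most
$$T^{\beta-\gamma_q+}\Lambda^{1-d/q}e^{-c\Lambda^2}\qquad\hbox{and}\qquad T^{-\gamma_q+}\Lambda^{1-2\gamma_q}e^{-c\Lambda^2},$$
respectively. As $1-d/q\geq-2\gamma_q$ and $\Lambda\geq T^{-1/2},$ these terms sum to the desired bounds. For $N<1/T,$ we use instead $\|\dot\Delta_NW_0(0)\|_{L^{p/2}}\lesssim N^{1-2\theta}.$ This gives the bounds found for $N=1/T,$ multiplied by the summable factor $(NT)^{1-2\theta}.$
\end{proof}

\subsubsection*{Proof of Theorem \ref{th:large}}
By embedding, we may assume that $q\geq s.$ Perform the change of unknowns \eqref{eq:scale}. By \eqref{eq:kato} and the boundedness of the Riesz transforms, the pressure satisfies \eqref{eq:Pi}. As $p<p_d,$ we can choose $\delta\in(0,1/200]$ so that
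$$3\delta<\min\Bigl(\gamma_q,\ \frac{3d}{2p}-\frac{d-1}4\Bigr)\cdotp$$
Lemmas \ref{l:light} and \ref{l:W0} show that Proposition \ref{p:stab} applies with $W'=W,$ $W''=0$ and a larger $K.$ We get existence, uniqueness, and
$$\|a\|_{L^\infty(I_T\times\R^d)}+\|(a,u-v)\|_{Z^2_T}\lesssim T^{-\delta}\qquad\hbox{for }T\geq2.$$
In the original variables, this is \eqref{eq:rate1}.

To prove \eqref{eq:rate2}, fix a dyadic $T_0\geq2$ with $T_0\approx\eps^{-\theta}.$ At each point $x,$ \eqref{eq:rate1} bounds the $L^2$ norm over $t\geq\eps^2T_0$ by $CT_0^{-\delta}.$ On the other hand, $\|(a,u-v)\|_{L^2(0,T_0;L^p)}\lesssim T_0^{1/2}$ by Proposition \ref{p:loc}, \eqref{eq:kato} and \eqref{eq:stab}. Hence
$$\|(a^\eps,u^\eps-v^\eps)\|_{L^2(0,\eps^2T_0;L^p)}\lesssim\eps^\theta T_0^{1/2}\approx\eps^{\theta/2}.$$
This proves \eqref{eq:rate2}, after replacing $\delta$ by $\theta\delta.$\qed

\subsubsection*{Proof of Theorem \ref{th:main}}
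As $\theta<1,$ the left-hand side of \eqref{eq:small} controls $\|\eps(a_0^\eps,m_0^\eps)(\eps\,\cdot)\|_\cE.$ By Theorem \ref{th:NS}, $v^\eps$ is global and $\sk\lesssim\eta.$ So Theorem \ref{th:large} applies with $K=1$ and $T_*=\infty$ if $\eta$ is small.

By \eqref{eq:kato}, the family $(v^\eps)$ is relatively compact for locally uniform convergence in $\{t>0\}.$ It is also relatively compact in $L^2_{loc}([0,\infty)\times\R^d),$ because $t^{(\theta-1)/2}$ is square integrable near $0.$ If $\cP m_0^\eps\rightharpoonup v_0,$ we may pass to the limit in Duhamel's formula. Every limit point is thus a small mild solution with data $v_0,$ and equals $v.$ We conclude by \eqref{eq:rate2}.\qed

\section{The incompressible limit: failure for $p\geq p_d$}\label{s:fail}

This section proves Theorem \ref{th:fail}. We take $p=p_d$ and $R:=1/\eps,$ and work in the variables \eqref{eq:scale} with $T_*=3R^2.$ From Step 2 on, implicit constants may depend on $A.$

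\subsubsection*{Step 1: the data}
Fix a nonzero real function $\phi\in C_c^\infty((1,2)),$ and define the radial functions
\begin{gather*}
g:=\chi(D/4)\bigl(\phi(|y|/R)\cos|y|\bigr),\qquad h:=g^2,\\ h_0:=\tfrac12\phi^2(|y|/R),\qquad h_2:=h_0\cos2|y|.
\end{gather*}
The operator $R(\Delta+k^2)$ maps a function $\psi(|y|/R)e^{ik|y|},$ with $\psi\in C_c^\infty((1,2)),$ to a function of the same form, whose profile is bounded in $C_c^\infty$ uniformly in $R.$ Iterating this with $k=\pm1,$ we find that $g-\phi(|y|/R)\cos|y|$ and $h-h_0-h_2$ are $O(R^{-n})$ in $H^n$ for all $n.$ With $k=\pm2,$ we find that $\|\la R(|\xi|^2-4)\ra^n\hat h_2\|_{L^2}\lesssim R^{d/2}.$ By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:h}
\begin{gathered}
\|\la\xi\ra^2\hat h_0\|_{L^1}\lesssim1,\qquad\|\la R(|\xi|^2-4)\ra\hat h_2\|_{L^1}\lesssim R^{(d-1)/2},\\
\|\hat h\|_{L^1}\lesssim R^{(d-1)/2},\qquad\|(|\xi|^2-4)\hat h\|_{L^1}\lesssim1.
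\end{gathered}
\end{equation}

Let $M:=R^{-1/2}$ and $\alpha:=AR^{-(d+1)/4}.$ Let $\nabla^\perp:=(-\partial_2,\partial_1),$ completed by a zero component if $d=3.$ We take
$$a_0=0,\qquad m_0=\alpha M^{-1}\nabla^\perp\bigl(g(x/R)\sin Mx_1\bigr).$$
The spectrum of $m_0$ lies within distance $4/R$ of $\pm Me_1.$ Hence, for $2\leq c\leq\infty$ and large $R,$
\begin{equation}\label{eq:m0}
\|m_0\|_{\dot B^{d/c-1}_{c,1}}\lesssim\alpha M^{d/c-1}R^{2d/c}=AR^{\frac{3d}{2c}-\frac{d-1}4}.
\end{equation}
By scaling, this is the bound of the statement. Moreover, $\|U_0\|_\cE\lesssim\|m_0\|_{L^p}\lesssim AM^{1-\theta}$ tends to $0.$

\subsubsection*{Step 2: the incompressible flow}
We write $f=O(K)$ if $f$ satisfies the bounds \eqref{eq:kato} with constants $C_k$ independent of $R.$ Let
$$v_1:=\alpha e^{-\mu_0t/R}g(x/R)\cos(Mx_1)\,e_2.$$
In view of the spectrum of $m_0,$ we have $v_1=O(1)$ and $e^{\mu_0t\Delta}m_0-v_1=O(R^{-1/2}).$ By \eqref{eq:m0}, Theorem \ref{th:NS} applies with exponent $2p$ and data of size $R^{-1/8}.$ So $v$ is global, and
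\begin{equation}\label{eq:vinf}
\|v(t)\|_{L^\infty}+t^{1/2}\|\nabla v(t)\|_{L^\infty}\lesssim R^{-1/8}t^{-1/2}.
\end{equation}
It also gives $\|\nabla^k(v\otimes v)\|_{L^p}\lesssim R^{-1/4}t^{\theta/2-1-k/2}.$ By Duhamel's formula, $v=v_1+O(R^{-1/4}).$

Now $v_1\otimes v_1=\frac12\alpha^2e^{-2\mu_0t/R}h(x/R)(1+\cos2Mx_1)\,e_2\otimes e_2.$ On the spectrum of the term containing $\cos2Mx_1,$ the operator $(-\Delta)^{-1}\partial_2^2$ gains a factor $(RM)^{-2}=R^{-1}.$ Therefore
$$\Pi_0:=\tfrac12\alpha^2e^{-2\mu_0t/R}(-\Delta)^{-1}\partial_2^2\bigl(h(x/R)\bigr)$$
satisfies \eqref{eq:Pi} with $A_0=1,$ and $\Pi-\Pi_0$ satisfies it with $A_0=R^{-1/4}.$ Set $W':=W[\Pi-\Pi_0]$ and $W'':=W[\Pi_0].$ For $2\leq T\leq3R^2,$ Lemma \ref{l:light} gives
\begin{equation}\label{eq:W12}
\br{W'}_{n,T}\lesssim R^{-1/4}T^{0+}\lesssim T^{-1/10},\qquad\br{W''}_{n,T}\lesssim T^{0+}.
\end{equation}
So (H2) holds with $\delta=1/200.$

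\subsubsection*{Step 3: the focusing wave}
Write $W''=(a'',\nabla\varphi)$ and
$$(Ra'',\varphi)(t,x)=A^2R^{-(d-1)/2}\,(\Gamma,\Phi)(t/R,x/R).$$
Solving the linear system by Fourier transform, we find that
$$(\hat\Gamma,\hat\Phi)(\tau,\xi)=-\frac{\xi_2^2}{2|\xi|^2}\,\hat h(\xi)\,\bigl(|\xi|\,b_1(\tau,|\xi|),\ b_2(\tau,|\xi|)\bigr),$$
where $b_1$ and $b_2$ vanish at $\tau=0$ and satisfy, with $\varrho=|\xi|,$
$$\partial_\tau b_1=\varrho b_2,\qquad\partial_\tau b_2+\varrho b_1+R^{-1}\varrho^2b_2=e^{-2\mu_0\tau}.$$
The energy inequality for this system gives $|b_1|,|b_2|\leq1/(2\mu_0).$ The Laplace transform of $b_2$ is $\zeta(\zeta^2+\varrho^2\zeta/R+\varrho^2)^{-1}(\zeta+2\mu_0)^{-1}.$ Computing the residues, we get for $t\in[1,2]$ and $0<\varrho\leq8,$
\begin{equation}\label{eq:b}
b_2(Rt,\varrho)={\rm Re}\,\frac{e^{iRt\varrho-t\varrho^2/2}}{2\mu_0+i\varrho}+O(R^{-1}).
\end{equation}

Recall that $\hat h$ is radial and supported in $\{|\xi|\leq8\}.$ The Fourier transform of a smooth density on the sphere decays like $\la y\ra^{-(d-1)/2}.$ Using polar coordinates and \eqref{eq:h}, we deduce that
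\begin{equation}\label{eq:Wpt}
|\nabla^kW''(t,x)|\lesssim R^{-k-1}\la x/R\ra^{-(d-1)/2},\qquad\|(\Delta+4R^{-2})\varphi(t)\|_{L^\infty}\lesssim R^{-5/2}.
\end{equation}
The first bound gives (H3). Together with Step 2, it also gives
$$\sk(t)\lesssim(t/R)^{(1-\theta)/2}e^{-\mu_0t/R}+R^{-1/4}+(t/R^2)^{(1-\theta)/2}.$$
Hence (H1) holds on $(0,3R^2)$ for large $R,$ with $K$ independent of $R.$

Let us check (H4). By \eqref{eq:F}, \eqref{eq:vinf} and \eqref{eq:Wpt}, the function
$$F(V+W'')-F(V)+\nabla\varphi\otimes\nabla\varphi$$
is the sum of a scalar matrix and of a term bounded by $CR^{-1/8}t^{-1}.$ The scalar matrix is annihilated by $\cP\Div.$ The other term contributes at most $CR^{-1/8}t^{-1/2}\log t$ to $\|\zeta_0(t)\|_{L^\infty}.$ Next,
$$\cP\Div(\nabla\varphi\otimes\nabla\varphi)=\cP\bigl(((\Delta+4R^{-2})\varphi)\nabla\varphi\bigr).$$
By \eqref{eq:Wpt}, this function has norm at most $CR^{\theta-7/2}$ in $L^p.$ Its spectrum lies in $\{|\xi|\leq16/R\},$ so it is bounded by $CR^{-7/2}.$ Its contribution is thus at most $CtR^{-7/2}\lesssim R^{-1/2}t^{-1/2}.$ As $T\leq3R^2,$ we obtain (H4).

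\subsubsection*{Step 4: the lower bound}
For large $R,$ Proposition \ref{p:stab} provides the solution on $[0,3R^2).$ We return to the original variables. By \eqref{eq:stab}, \eqref{eq:vinf} and \eqref{eq:W12},
\begin{equation}\label{eq:uapp}
u^\eps(t,x)=A^2R^{-(d-1)/2}\nabla\Phi(Rt,x)+o(1)\quad\hbox{in }L^2(1,2;L^\infty(B(0,1))).
\end{equation}
Take a real radial function $\psi\in C_c^\infty(B(0,1))$ whose Fourier transform does not vanish for $|\xi|=2.$ Below, $c_1,c_2,\dots$ are nonzero constants independent of $A$ and $R.$ The spherical mean of $\xi_2^2/|\xi|^2$ is $1/d,$ so
$$\int\nabla\Phi(Rt)\cdot\nabla\psi\,dx=c_1\int|\xi|^2\hat\psi(\xi)\,b_2(Rt,|\xi|)\,\hat h(\xi)\,d\xi.$$
Insert \eqref{eq:b}. By \eqref{eq:h}, we only make a bounded error if we replace $h$ by $h_2,$ and $|\xi|$ by $2$ everywhere except in $e^{iRt|\xi|}$ and $\hat h_2.$ Up to this error, the integral equals
$$c_2e^{-2t}\,{\rm Re}\,\frac{H(t)}{\mu_0+i}\qquad\hbox{with}\qquad H(t):=\int e^{iRt|\xi|}\hat h_2(\xi)\,d\xi.$$

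At a point of norm $r\geq1,$ the Fourier transform of the surface measure of the unit sphere is $c_3r^{-(d-1)/2}\cos(r-\frac{(d-1)\pi}4),$ up to an error bounded by $Cr^{-(d+1)/2}.$ Hence, for $|\xi|=2+\omega/R$ and locally uniformly in $\omega,$
$$R^{-(d+1)/2}\,\hat h_2(\xi)\longrightarrow c_4\int\phi^2(r)\,r^{(d-1)/2}\cos\Bigl(\omega r-\frac{(d-1)\pi}4\Bigr)dr.$$
By \eqref{eq:h}, the region $|\omega|\geq\omega_0$ contributes at most $CR^{(d-1)/2}/\omega_0$ to $H.$ Fourier inversion in $\omega$ thus gives
$$R^{-(d-1)/2}e^{-2iRt}H(t)\longrightarrow c_5\,t^{(d-1)/2}\phi^2(t)\quad\hbox{uniformly on }[1,2].$$
Going back to \eqref{eq:uapp}, we conclude that
$$\int u^\eps(t)\cdot\nabla\psi\,dx=A^2e^{-2t}t^{(d-1)/2}\phi^2(t)\,{\rm Re}\bigl(c_6e^{2it/\eps}\bigr)+o(1)\quad\hbox{in }L^2(1,2).$$
The $L^1(1,2)$ norm of the right-hand side tends to a positive multiple of $A^2.$ This proves Theorem \ref{th:fail}.\qed

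\section{Appendix}

On $\R\times\R^d,$ consider the parabolic Littlewood-Paley decomposition given by
$$S_j:=\chi(2^{-j}D_x)\chi(4^{-j}D_t)\ \hbox{ for }j\geq0,\qquad S_j:=0\ \hbox{ for }j<0,\qquad\Box_j:=S_j-S_{j-1}.$$
For $b\in\{1,\infty\},$ the space $\bE^\sigma_b$ is defined by the norm
$$\|f\|_{\bE^\sigma_b}:=\sup_j2^{j(\sigma+\theta)}\|\Box_jf\|_{L^b(\R;L^p)}+\sum_j2^{j\sigma}\|\Box_jf\|_{L^b(\R;L^\infty)}.$$
The time-independent elements of $\bE^\sigma_\infty$ form the space $E^\sigma.$ As for the usual Besov spaces, dilations and multiplication by smooth functions with bounded derivatives are continuous.

\begin{lem}\label{l:E}
The following properties hold.
\begin{itemize}
\item[(i)] The product maps $\bE^0_\infty\times\bE^0_b$ to $\bE^0_b.$ If $\Sigma$ is smooth and $\Sigma(0)=0,$ then $f\mapsto\Sigma(f)$ is a $C^\infty$ map on $\bE^0_\infty,$ and on $E^0.$
\item[(ii)] If $a_0\in E^0,$ then $\|\partial_t(a_0w)\|_{\bE^{-1}_1}\lesssim\|a_0\|_{E^0}\|w\|_{\bE^1_1}.$
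\item[(iii)] The map $m_0\mapsto\delta_{t=0}\otimes m_0$ is bounded from $E^{-1}$ to $\bE^{-1}_1.$ For $\gamma>0,$ the map $f\mapsto1_{t>0}e^{-\gamma t}f$ is bounded from $\bE^0_\infty$ to $\bE^0_1.$
\item[(iv)] We have $\|\cI w\|_{\bE^1_\infty}+\sup_t\|\cI w(t)\|_{E^1}\lesssim\|w\|_{\bE^1_1}.$
\item[(v)] The causal operator $(\partial_t+\gamma-\cA)^{-1}$ maps $\bE^{-1}_1$ to $\bE^1_1,$ uniformly in $\gamma\geq1.$
\end{itemize}
\end{lem}

\begin{proof}
Below, $c$ stands for $p$ or $\infty.$

(i) We use Bony's decomposition. The paraproducts are bounded since $\bE^0_b\hookrightarrow L^b(L^\infty).$ So is the $L^p$ part of the norm of the remainder, since $\theta>0.$ For the $L^\infty$ part, let $|k-k'|\leq C$ and $j\leq k+C.$ Bernstein's inequality gives
\begin{align*}
\|\Box_j(\Box_{k'}f\,\Box_kg)\|_{L^b(L^\infty)}&\lesssim2^{j\theta}\|\Box_{k'}f\|_{L^\infty(L^p)}\|\Box_kg\|_{L^b(L^\infty)}\\&\lesssim2^{(j-k)\theta}\|f\|_{\bE^0_\infty}\|\Box_kg\|_{L^b(L^\infty)},
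\end{align*}
which is summable.

For the composition, we use Meyer's decomposition (see \cite[Chap.~2]{BCD}):
$$\Sigma(f)=\sum_kM_k\Box_kf,\qquad M_k:=\int_0^1\Sigma'(S_{k-1}f+\varsigma\Box_kf)\,d\varsigma.$$
The function $2^{-k}|\nabla M_k|+4^{-k}|\partial_tM_k|$ is $O(1)$ in $L^\infty(L^\infty)$ and, as $\theta<1,$ it is $O(2^{-k\theta})$ in $L^\infty(L^p).$ The first bound gives
$$\|\Box_j(M_k\Box_kf)\|_{L^\infty(L^c)}\lesssim\min(1,2^{k-j})\|\Box_kf\|_{L^\infty(L^c)}.$$
This is enough except when $c=\infty$ and $j\leq k-5.$ In that case, we may replace $M_k$ by $(1-S_{k-5})M_k,$ which is $O(2^{-k\theta})$ in $L^\infty(L^p),$ and we gain the factor $2^{(j-k)\theta}$ as above. So $f\mapsto\Sigma(f)$ is bounded on bounded sets. Applying this to the derivatives of $\Sigma,$ and using Taylor's formula and the product law, we get smoothness.

(ii) Splitting $w$ into $S_{j-3}w$ and $(1-S_{j-3})w,$ we get
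\begin{multline*}
\|\Box_j\partial_t(a_0w)\|_{L^1(L^c)}\lesssim\sum_{|k-j|\leq4}\|\Box_ka_0\|_{L^c}\|\partial_tS_{j-3}w\|_{L^1(L^\infty)}\\+4^j\|a_0\|_{L^\infty}\sum_{k\geq j-2}\|\Box_kw\|_{L^1(L^c)}.
\end{multline*}
It remains to note that $\|\partial_tS_{j-3}w\|_{L^1(L^\infty)}\lesssim2^j\|w\|_{\bE^1_1}.$

(iii) We have $\|\Box_j(\delta_{t=0}\otimes m_0)\|_{L^1(L^c)}\lesssim\sum_{k\leq j+2}\|\Box_km_0\|_{L^c},$ and both regularity indices of $E^{-1}$ are negative. For the second map, split $e(t):=1_{t>0}e^{-\gamma t}$ as in (ii), and use $\|(1-S_{j-3})e\|_{L^1(\R)}\lesssim4^{-j}.$

(iv) We have $\|\Box_j\cI w\|_{L^\infty(L^c)}\leq\|\Box_jw\|_{L^1(L^c)}.$ Moreover, only the indices $j\geq k-2$ contribute to the $k$-th spatial block of $\cI w(t).$

(v) The symbol of $-\cA$ is a positive definite matrix, quadratic in $\xi.$ The symbol of the resolvent is thus smooth, and of order $-2$ for the parabolic scaling, uniformly in $\gamma\geq1.$ Localized to the $j$-th block, its kernel has $L^1$ norm $O(4^{-j}).$
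\end{proof}

\begin{lem}\label{l:comp}
There are $c,C>0$ such that $\|DX-\Id\|_{E^0}\leq c$ implies $\|f\circ X^{-1}\|_{E^0}\leq C\|f\|_{E^0}.$ The same holds in $W^{1,p}.$
\end{lem}

\begin{proof}
As $X$ is bi-Lipschitz, the bound holds in $L^p$ and $W^{1,p},$ hence in $B^\theta_{p,\infty}$ by interpolation. Let $f_k$ be the nonhomogeneous blocks of $f,$ and let $\phi_j$ be the kernel of the $j$-th block. For $j\geq k,$ the Lipschitz bound gives $\|\phi_j*(f_k\circ X^{-1})\|_{L^\infty}\lesssim2^{k-j}\|f_k\|_{L^\infty}.$ For $j<k,$ write
$$\phi_j*(f_k\circ X^{-1})(x)=\int g_x(y)f_k(y)\,dy,\qquad g_x(y):=\phi_j(x-X(y))\det DX(y).$$
Since $\det DX-1\in B^\theta_{p,\infty}$ and $\|\phi_j\|_{L^{p'}}\lesssim2^{j\theta},$ we have $\|g_x(\cdot+y)-g_x\|_{L^1}\lesssim(2^j|y|)^\theta.$ As $f_k$ has its spectrum in an annulus of size $2^k,$ the integral is bounded by $C2^{(j-k)\theta}\|f_k\|_{L^\infty}.$ Summing over $j$ and $k$ gives the bound in $B^0_{\infty,1}.$
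\end{proof}

The last lemma is the usual damping of the high frequencies (compare \cite{CD,CMZ}).

\begin{lem}\label{l:damp}
For each $\varrho>0,$ there are $c,C>0$ such that $(1-\chi(D/\varrho))e^{t\cL}$ has norm at most $Ce^{-ct}$ on $E^0\times W^{1,p}$ for all $t\geq1.$
\end{lem}

\begin{proof}
It suffices to get this bound from $E^0\times E^{-1}$ to $E^0\times E^1.$ The divergence-free part obeys the heat equation. On $(a,|D|^{-1}\Div m),$ the symbol of $\cL$ is $\bigl(\begin{smallmatrix}0&-|\xi|\\|\xi|&-|\xi|^2\end{smallmatrix}\bigr).$ On a compact set of nonzero frequencies, its eigenvalues have negative real parts, so its exponential decays exponentially, along with all its derivatives.

For $|\xi|\geq3,$ the eigenvalues are $\lambda_\pm=-\frac12|\xi|^2(1\pm\sqrt{1-4/|\xi|^2}).$ The mode $\lambda_+$ is smoothing and decays exponentially for $t\geq1.$ The eigenvalue $\lambda_-$ is a symbol of order $0$ with $\lambda_-\leq-1.$ Its projector is
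$$\frac1{\lambda_--\lambda_+}\begin{pmatrix}-\lambda_+&-|\xi|\\|\xi|&\lambda_-\end{pmatrix},$$
whose entries are symbols of orders $0,-1,-1$ and $-2.$ This gives the result.
\end{proof}

\end{document}
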